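\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dd{\mathrm{d}}
\def\tr{\mathrm{tr}\,}
\def\supp{\mathrm{supp}\,}
\title{Tensor Dirac equation: Global equivalence with the spinor theory in a curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arminjon and Reifler showed that, in a flat spacetime, the Dirac wave function can be treated as a complex four-vector. They later obtained the corresponding local statement in a curved spacetime. We settle the global problem for both versions of their tensor Dirac equation with the Levi-Civita connection. The version that derives from a Lagrangian can be made exactly equivalent to the spinor equation on the whole of any oriented, globally hyperbolic four-dimensional spacetime, for any spin structure. The equivalence preserves the current and the scalar product, and one choice of Dirac matrices serves for all masses and electromagnetic fields. Such choices are dense, and so are those that reproduce any prescribed self-adjoint potential. For the other, ``normal'' version, global equivalence can fail: we construct a globally hyperbolic metric on ${\sf R}^4$ for which no similarity transformation achieves it.
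\end{abstract}

\section{Introduction}

In the tensor Dirac theory, the wave function $\psi$ is a complex vector field and the components of the Dirac matrices $\gamma^\mu$ form a third-order tensor. Arminjon and Reifler \cite{AR08} studied this theory in a flat spacetime with constant Dirac matrices. Using the Bargmann-Pauli hermitizing matrix $A$, they proved that quantum mechanics does not depend on the choice of these matrices, and concluded that the tensor and spinor theories are equivalent. For a curved spacetime they proposed the {\it normal equation}
\be\label{normal}
\gamma^\mu D_\mu\psi=-im\psi,
\ee
where $D$ is the Levi-Civita connection. It conserves the current only if $D_\mu(A\gamma^\mu)=0$. They therefore introduced \cite{AR10,AR11} the equation
\be\label{lagr}
\mathcal D\psi\equiv\gamma^\mu D_\mu\psi+\tfrac12A^{-1}\big[D_\mu(A\gamma^\mu)\big]\psi=-im\psi,
\ee
which always conserves it. We call (\ref{lagr}) the {\it Lagrangian equation}, because it is the Euler-Lagrange equation of the Dirac Lagrangian $-\mathrm{Im}(\psi^\dagger A\gamma^\mu D_\mu\psi)-m\psi^\dagger A\psi$.

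One would like to know whether these equations reproduce the usual spinor equation, that of Dirac, Fock and Weyl (DFW). This would be trivial if $D$ could be replaced by a transported spin connection. With the Levi-Civita connection, the best result known to us is that of Refs.~\cite{AR12,AR10b}. There, the similarity transformation $S$ from vectors to spinors is obtained by solving a linear symmetric hyperbolic system. The equivalence holds where $S$ is invertible. This is guaranteed near the initial surface, but the linear theory does not prevent $\det S$ from vanishing later. Likewise, the reduction to canonical form in Ref.~\cite{AR13} is proved in a neighbourhood of each event. Three questions remain:
\begin{itemize}
\item Can the Lagrangian equation be made equivalent to the DFW equation on the whole of a given globally hyperbolic spacetime?
\item How plentiful are the fields $(\gamma,A)$ that achieve this, and what do the other fields describe?
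\item Can global equivalence always be achieved with the normal equation?
\end{itemize}
Section \ref{setting} turns them into conditions on $S$. Section \ref{global} answers the first question positively, with no assumption of symmetry, weak curvature or spatial compactness (Theorem 1). Section \ref{independence} answers the second, and Section \ref{obstruction} answers the third negatively (Theorem 2).

The proofs are in the appendices. To our knowledge both theorems are new, but several tools are borrowed. Reaching missing directions by commutators goes back to Chow \cite{Chow}. Short strong pulses and product formulas are standard in the bilinear control of Schr\"odinger and wave equations \cite{DN,Pozzoli,BP}. The density statement is a $C^0$-dense $h$-principle in the spirit of Gromov \cite{Gromov}. The counterexample uses a regime in which time derivatives dominate, as in Ref.~\cite{BKL}, and a Lie algebra computation of the kind familiar from quantum gates \cite{DiV}.

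\section{Relation between the tensor and spinor equations}\label{setting}

All fields are smooth. Let $(\mathrm V,g)$ be an oriented, time-oriented, globally hyperbolic four-dimensional spacetime of signature $(+,-,-,-)$. By Ref.~\cite{BS} we may write
\be
\mathrm V={\sf R}\times\Sigma,\qquad g=N^2\dd t^2-h_t,
\ee
where each slice $\Sigma_t$ is a spacelike Cauchy surface. Spin structures exist, since an orientable 3-manifold is parallelizable. Fix any one. Let F be its bundle of Dirac spinors, with Dirac matrices $\gamma^{\sharp\mu}$, hermitizing form $A^\sharp$ and spin connection $\nabla$, so that $\nabla\gamma^\sharp=0$ and $\nabla A^\sharp=0$. The DFW equation is
\be\label{DFW}
\mathcal D^\sharp\Psi\equiv\gamma^{\sharp\mu}\nabla_\mu\Psi=-im\Psi .
\ee

Let E be the complexified tangent bundle. {\it Coefficient fields} $(\gamma,A)$ on E are tensors with
\be
\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}{\bf 1}_4,\qquad A^\dagger=A,\qquad (A\gamma^\mu)^\dagger=A\gamma^\mu,
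\ee
and with $A\gamma^\mu n_\mu$ positive definite for $n$ future timelike. A {\it similarity} is a bundle isomorphism $S:\mathrm E\to\mathrm F$ defined over all of V. It induces the coefficient fields
\be\label{induced}
\gamma^\mu=S^{-1}\gamma^{\sharp\mu}S,\qquad A=S^\dagger A^\sharp S .
\ee
These do not change if $S$ is multiplied by a variable phase. As in Refs.~\cite{AR12,AR13}, a tensor equation is called {\it equivalent} to (\ref{DFW}) if its coefficient fields are induced by a similarity $S$ such that $\psi\mapsto S\psi$ maps its solutions onto those of (\ref{DFW}).

Define $\nabla S$ by $\nabla(S\psi)=(\nabla S)\psi+SD\psi$, and put
\be
K\equiv\gamma^{\sharp\mu}(\nabla_\mu S)S^{-1},\qquad K^\star\equiv(A^\sharp)^{-1}K^\dagger A^\sharp .
\ee
Leibniz' rule gives
\be\label{identities}
S^{-1}\mathcal D^\sharp S=\gamma^\mu D_\mu+S^{-1}KS,\qquad D_\mu(A\gamma^\mu)=S^\dagger A^\sharp(K+K^\star)S,
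\ee
and hence
\be\label{comparison}
\mathcal D=S^{-1}\big[\mathcal D^\sharp-\tfrac12(K-K^\star)\big]S .
\ee
A solution of either tensor equation can take any value at a given event. Therefore $S$ is an equivalence for the normal equation iff $K=0$, and for the Lagrangian equation iff $K=K^\star$. The first condition is the hyperbolic system used in Refs.~\cite{AR12,AR10b}. The second imposes only 16 real equations on 32 real unknowns, and we shall exploit this freedom.

Every ${\sf SU}(2)$ bundle over ${\sf R}\times\Sigma$ is trivial. So there is a global tetrad $(e_0,e_k)$ with $e_0=N^{-1}\partial_t$, covered by a global spin frame. In particular, similarities exist. In these frames $S$ is a $4\times4$ matrix, and we may arrange that $A^\sharp=\gamma^{\sharp\hat0}\equiv\beta$, hats denoting tetrad indices. The constant matrices $\alpha^k\equiv\beta\gamma^{\sharp\hat k}$ are Hermitian and traceless.

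Let $W=W^\star$ be any field of self-adjoint endomorphisms of F, the main case being $W=0$. Set
\be\label{L}
\mathcal LS\equiv N\beta\,(\gamma^{\sharp\mu}\nabla_\mu S+iWS)=\partial_tS+N\alpha^ke_k(S)+\mathcal C(S),
\ee
where $\mathcal C$ is complex-linear and contains no derivative of $S$. Since $(\mathcal LS)S^{-1}=N\beta(K+iW)$, Eq.~(\ref{comparison}) shows that
\be\label{criterion}
\mathcal D=S^{-1}(\mathcal D^\sharp+iW)S\quad\Longleftrightarrow\quad(\mathcal LS)S^{-1}\ \text{is a Hermitian matrix.}
\ee

\section{Global equivalence for the Lagrangian equation}\label{global}

We compare similarities up to a phase, by the pointwise distance
\be
d(S,S')\equiv\min_{|z|=1}|zS-S'|,\qquad |S|^2\equiv\tr S^\dagger S .
\ee
Our main result is proved in Appendix \ref{proof1}.\\

\noindent{\bf Theorem 1.} {\it Let $\mathrm V$ be any oriented, time-oriented, globally hyperbolic four-dimensional spacetime, with any spin structure. Let $S_0$ be a similarity, let $W=W^\star$, and let $\varepsilon$ be a positive continuous function on $\mathrm V$. Then there is a similarity $S$ with $d(S,S_0)<\varepsilon$ whose coefficient fields (\ref{induced}) satisfy, on the whole of $\mathrm V$,
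\be\label{main}
\mathcal D=S^{-1}(\mathcal D^\sharp+iW)\,S .
\ee
In particular, for $W=0$ the Lagrangian tensor equation is globally equivalent to the DFW equation.}\\

The identity (\ref{main}) is exact: $\varepsilon$ measures only the distance to the prescribed $S_0$. The proof uses nothing about $\mathcal C$ beyond its linearity, so it applies to any other connection on E as well.

Take $W=0$. An electromagnetic potential $\mathcal A_\mu$ adds $iq\gamma^\mu\mathcal A_\mu$ to $\mathcal D$ and $iq\gamma^{\sharp\mu}\mathcal A_\mu$ to $\mathcal D^\sharp$. By (\ref{induced}) this preserves (\ref{main}). Thus {\it the same coefficient fields give the equivalence for all masses, charges and potentials.} The currents agree pointwise:
\be
\psi^\dagger A\gamma^\mu\varphi=(S\psi)^\dagger A^\sharp\gamma^{\sharp\mu}(S\varphi).
\ee
Hence the scalar product
\be
(\psi\parallel\varphi)_t\equiv\int_{\Sigma_t}\psi^\dagger A\gamma^\mu n_\mu\,\varphi\ \dd\sigma,\qquad n=e_0,
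\ee
equals the DFW product of $S\psi$ and $S\varphi$. It is positive definite, and it is independent of $t$ for solutions with compactly supported data. Multiplication by $S(t)$ extends to a unitary map between the two Hilbert spaces at time $t$, and the unitary evolution operators are related by
\be
U(t,t')=S(t)^{-1}\,U^\sharp(t,t')\,S(t')\qquad\text{for all }t,t' .
\ee
All transition amplitudes between corresponding states therefore coincide.

\section{The question of representation independence}\label{independence}

Suppose that $H^2(\mathrm V,{\sf Z})$ has no element of order two, as is the case for $\Sigma={\sf R}^3$, $S^3$, $T^3$ or ${\sf R}\times S^2$. Then {\it all} coefficient fields have the form (\ref{induced}). Indeed, by Pauli's theorem (Ref.~\cite{AR08}, Theorem 3), the maps $\mathrm E\to\mathrm F$ that intertwine $\gamma$ and $\gamma^\sharp$ form a line bundle $\mathrm L$, with $\mathrm E\otimes\mathrm L\cong\mathrm F$. As E and F are trivial, $4c_1(\mathrm L)=0$. So $c_1(\mathrm L)=0$, and L has a nowhere vanishing section $S$. The hermitizing matrix is unique up to a real factor (Ref.~\cite{AR08}, Theorem 6). With our sign convention the factor is positive, and it can be absorbed in $S$.

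By (\ref{comparison}), every Lagrangian tensor equation is then a DFW equation with a self-adjoint potential, namely $W=\frac i2(K-K^\star)$. Theorem 1 gives the converse in a strong form: {\it every $W$ occurs, and the coefficient fields that produce it are dense in the fine $C^0$ topology.}

For instance, take the constant $W=m'-m$. An arbitrarily small uniform change of any coefficient fields then turns Eq.~(\ref{lagr}), written with mass $m$, into the DFW equation with mass $m'$. It was known that different variable fields can give inequivalent equations \cite{AR12,AR10b}. We see that the representation independence proved in Ref.~\cite{AR08} for constant matrices fails in every $C^0$ neighbourhood of them, already in Minkowski spacetime.

\section{A global obstruction for the normal equation}\label{obstruction}

For the normal equation we need an everywhere invertible solution of
\be\label{K=0}
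\gamma^{\sharp\mu}\nabla_\mu S=0 .
\ee
Curvature alone does not forbid this. Let $\Sigma$ be a Lie group, $N=N(t)$ and $h_t$ left-invariant, with the spin structure of an invariant tetrad. For $S=S(t)$, Eq.~(\ref{K=0}) is a linear ordinary differential equation in ${\sf R}^{32}$. The singular matrices form a finite union of manifolds of real dimension at most 30. The initial values whose trajectories meet them thus form a set of measure zero, and any other initial value gives a global equivalence. In general, however, the local result cannot be made global. Appendix \ref{proof2} proves the following.\\

\noindent{\bf Theorem 2.} {\it There is a smooth globally hyperbolic spacetime, diffeomorphic to ${\sf R}^4$ and flat outside a locally finite union of disjoint compact sets, on which every smooth solution of (\ref{K=0}) is singular at some event. On this spacetime no normal tensor equation is equivalent to the DFW equation with the same mass and electromagnetic potential.}\\

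The obstruction is not topological, since the manifold is contractible. By (\ref{identities}), Theorem 2 also shows that the condition $D_\mu(A\gamma^\mu)=0$ cannot be added to the conclusion of Theorem 1.

\section{Conclusion: tensor Dirac theory in a globally hyperbolic spacetime}

The equivalence of the tensor and spinor theories extends from flat spacetime to all oriented globally hyperbolic spacetimes, with the Levi-Civita connection as the only connection. For this it is sufficient, and in general necessary, to use the Lagrangian equation in place of the normal one.

Two limitations should be noted. The fields given by Theorem 1 generally depend on time, even if the metric does not. We therefore assert the equivalence of the dynamics, and make no claim about the instantaneous spectrum of the Hamiltonian, which depends on the frame already within the DFW theory \cite{AR11}. Also, the spacetime of Theorem 2 is geodesically incomplete, and no field equation is imposed on it. We do not know whether a complete or a vacuum example exists.

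\appendix
\section{Hyperbolic systems under short pulses}\label{pulses}

We use two standard facts about systems $\partial_tY+N\alpha^ke_k(Y)=\mathcal R(Y)$, where $Y$ is matrix-valued and $\mathcal R$ is a field of linear maps.
\begin{itemize}
\item[(a)] Smooth data on a slice determine a unique smooth solution on V. Its value at a later event depends only on the data and coefficients in the causal past of that event, and there is a corresponding local $L^2$ energy estimate. The same holds with time reversed (Ref.~\cite{Baer}, Sect.~5).
\item[(b)] For solutions supported in a fixed compact set during a bounded time interval, the spatial Sobolev norms satisfy
\be\label{energy}
\|Y(t)\|_{H^l}\le e^{C_l|t-t'|}\,\|Y(t')\|_{H^l}.
\ee
This holds for any first-order system, solved for $\partial_tY$, whose principal coefficients are Hermitian. The constant $C_l$ depends only on bounds for finitely many spatial derivatives of the coefficients (Ref.~\cite{Taylor}, Ch.~16).
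\end{itemize}

\noindent{\bf Lemma 1.} {\it For small $\delta>0$, let $Y_\delta$ be supported in a fixed compact subset of $[0,s_1]\times\Sigma$ and solve
\be
\partial_sY_\delta=\mathcal R\,Y_\delta+\delta\,\Lambda_\delta Y_\delta .
\ee
Here $\mathcal R(s,x)$ is a field of linear maps, and $\Lambda_\delta$ is a first-order spatial operator with Hermitian principal coefficients, all its coefficients being bounded in $C^\infty$ uniformly in $\delta$. If $Y_\delta(0)\to Y_0$ in $C^\infty$ as $\delta\to0$, then $Y_\delta\to GY_0$ in $C^\infty$, where $\partial_sG=\mathcal RG$ and $G(0,x)={\bf 1}$.}\\

{\it Proof.} By (\ref{energy}), $Y_\delta$ is bounded in every $H^l$, uniformly in $s$ and $\delta$. So $\delta\Lambda_\delta Y_\delta\to0$ in every $H^l$. Variation of constants at fixed $x$ gives $Y_\delta\to GY_0$ in every $H^l$, uniformly in $s$. The convergence of the $s$-derivatives follows by differentiating the equation. Q.E.D.

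\section{Existence proof for the global similarity}\label{proof1}

The proof of Theorem 1 rests on the fact that a traceless anti-Hermitian term can be imitated by Hermitian pulses.\\

\noindent{\bf Lemma 2.} {\it Let $\mathcal LS=RS$, with $R$ a matrix field. Let $Q$ be a traceless anti-Hermitian matrix field with compact support in an open set $O\subset\{t>0\}$. Given a compact set $Z$ and a number $a>0$, there is a Hermitian matrix field $P$, with compact support in $O$, such that the solution of
\be\label{replaced}
\mathcal LS'=(R-Q+P)S',\qquad S'=S\ \text{ on }\Sigma_0,
\ee
satisfies $|S'-S|<a$ on $Z$. Moreover $S'=S$ outside $J^+(\supp Q\cup\supp P)$.}\\

{\it Proof.} The last assertion follows from (a). By (a) again, cutting off the initial data outside a neighbourhood of the compact set $J^-(Z)\cap\Sigma_0$ changes neither $S$ nor $S'$ on $Z\cap\{t\ge0\}$. We may thus assume that the data have compact support. All solutions below are then supported in the causal future of that support, so that (\ref{energy}) applies.

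Since ${\sf su}(4)=[{\sf su}(4),{\sf su}(4)]$, this algebra has a basis $[H_b,H'_b]$, $b=1,\dots,15$, with $H_b$ and $H'_b$ Hermitian. Write $Q=\sum_bf_b[H_b,H'_b]$ with real functions $f_b$. Choose a real $\zeta\in C_c^\infty(O)$ equal to 1 on $\supp Q$, and $T>0$ such that $Z\cup\supp\zeta\subset\{t<T\}$. Put $\tau=T/n$ and $t_k=k\tau$. Constants $C$ below do not depend on $n$ or $k$.

For $0\le k<n$ define the matrix field on $\Sigma$
\be\label{Gk}
G_k\equiv\prod_{b=1}^{15}e^{\sqrt\tau f_bH_b}\,e^{\sqrt\tau\zeta H'_b}\,e^{-\sqrt\tau f_bH_b}\,e^{-\sqrt\tau\zeta H'_b},
\ee
with $f_b$ and $\zeta$ evaluated at $t_k$. Taylor's formula gives
\be\label{Gk-exp}
G_k={\bf 1}+\tau Q(t_k)+O(\tau^{3/2})\quad\text{in }C^2 .
\ee
Let $\mathcal U(t,t')$ be the propagator of $\mathcal LY=(R-Q)Y$. Define
\be
Y_0=S(0),\qquad Y_{k+1}=\mathcal U(t_{k+1},t_k)\,G_kY_k .
\ee
We first compare $Y_k$ with $S(t_k)$. Duhamel's formula reads
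\be\label{Duhamel}
S(t)=\mathcal U(t,t_k)S(t_k)+\int_{t_k}^t\mathcal U(t,t')Q(t')S(t')\,\dd t'.
\ee
By (\ref{energy}), the integrand and its $t'$-derivative are uniformly bounded in $H^2$. Hence
\be
S(t_{k+1})=\mathcal U(t_{k+1},t_k)\big[{\bf 1}+\tau Q(t_k)\big]S(t_k)+O(\tau^2)\quad\text{in }H^2 .
\ee
By (\ref{energy}) and (\ref{Gk-exp}), the errors $E_k=\|Y_k-S(t_k)\|_{H^2}$ obey
\be
E_{k+1}\le(1+C\tau)E_k+C\tau^{3/2},\qquad E_0=0 .
\ee
So $E_k\le C\sqrt\tau$ for $k\le n$. In three dimensions $H^2\subset C^0$. Using (\ref{Duhamel}) once more, we get pointwise, for $t_k\le t\le t_{k+1}$,
\be\label{close}
|Y_k-S(t)|+|\mathcal U(t,t_k)G_kY_k-S(t)|\le C\sqrt\tau .
\ee

We now realize each $G_k$ by a Hermitian pulse. Let $F_{k,1},\dots,F_{k,60}$ be the Hermitian exponents in (\ref{Gk}), read from right to left. Let $\rho_1,\dots,\rho_{60}\ge0$ be bump functions of integral 1, with disjoint supports placed in increasing order in $(0,1)$. Put $P_k(s,x)=\sum_j\rho_j(s)F_{k,j}(x)$. The solution of $\partial_sG_k(s)=P_k(s)G_k(s)$, $G_k(0)={\bf 1}$, satisfies
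\be\label{path}
G_k(1)=G_k,\qquad|G_k(s)-{\bf 1}|\le C\sqrt\tau .
\ee
For $0<\delta<\tau$ set
\be
P(t,x)=\sum_{k=0}^{n-1}\frac1\delta\,P_k\Big(\frac{t-t_k}\delta,x\Big).
\ee
This field is smooth and Hermitian, and for small $\delta$ it has compact support in $O$. Let $S'_\delta$ be the corresponding solution of (\ref{replaced}).

Keep $n$ fixed and let $\delta\to0$. Suppose that $S'_\delta(t_k)\to Y_k$ in $C^\infty$, which is true for $k=0$. By Lemma 1, $S'_\delta(t_k+\delta s)\to G_k(s)Y_k$ for $0\le s\le1$. On $[t_k+\delta,t_{k+1}]$ we have $P=0$, so $S'_\delta(t)-\mathcal U(t,t_k)G_kY_k\to0$ there in every $H^l$, uniformly in $t$. In particular $S'_\delta(t_{k+1})\to Y_{k+1}$, and the argument applies to every $k$ in turn. With (\ref{close}) and (\ref{path}), this yields
\be
\limsup_{\delta\to0}\ \sup_{[0,T]\times\Sigma}|S'_\delta-S|\le C\sqrt\tau .
\ee
It remains to choose first $n$ large, then $\delta$ small. Q.E.D.\\

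{\it Proof of Theorem 1.} Decrease $\varepsilon$ so that $d(S,S_0)<\varepsilon$ forces $S$ to be invertible. For such $S$, let $Q[S]$ be the anti-Hermitian part of $(\mathcal LS)S^{-1}$. By (\ref{criterion}) we have to achieve $Q[S]=0$.

Choose compact sets $\emptyset=Z_1\subset Z_2\subset\cdots$ whose interiors cover V. The sets $J^-(Z_n)\cap\{t\ge0\}$ are compact, by global hyperbolicity. Put
\be
\Omega_n\equiv\Sigma_0\cup\big(J^-(Z_n)\cap\{t\ge0\}\big).
\ee
We construct fields $S_n$ on V, for $n\ge1$, such that
\begin{itemize}
\item[(i)] $d(S_n,S_0)<\varepsilon$ on V;
\item[(ii)] $Q[S_n]=0$ in a neighbourhood of $\Omega_n$;
\item[(iii)] $S_{n+1}=S_n$ on $\Omega_n\cup\{t\le0\}$.
\end{itemize}

To start, solve $\mathcal LY=0$ with $Y=S_0$ on $\Sigma_0$. The open set where $|Y-S_0|<\varepsilon$ contains $\Sigma_0$. Take a function $0\le\chi\le1$, supported in that set and equal to 1 near $\Sigma_0$. Then $S_1=S_0+\chi(Y-S_0)$ satisfies (i) and (ii).

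Given $S_n$, we first remove the trace of $Q[S_n]$. For a real function $\phi$, Eq.~(\ref{L}) gives
\be
Q[e^{i\phi}S_n]=Q[S_n]+i\big(\partial_t\phi\,{\bf 1}+Ne_k(\phi)\,\alpha^k\big).
\ee
Take $\phi=0$ for $t\le0$ and
\be
\phi(t,x)=\frac i4\int_0^t\tr Q[S_n](t',x)\,\dd t'\qquad\text{for }t\ge0 .
\ee
This function is real, and it is smooth by (ii). The $t$-line from $\Sigma_0$ to a point of $\Omega_n$ is timelike, so it lies in $\Omega_n$. Since that segment is compact, (ii) implies that $\phi$ vanishes in a neighbourhood of $\Omega_n$. Thus $\hat S=e^{i\phi}S_n$ still satisfies (i) and (ii). Because $\tr\alpha^k=0$, the matrix $Q[\hat S]$ is traceless for $t\ge0$.

Now take a compactly supported $0\le\chi\le1$, equal to 1 near $J^-(Z_{n+1})\cap\{t\ge0\}$. Let $Q=\chi Q[\hat S]$ for $t\ge0$, and $Q=0$ for $t\le0$. By (ii), $Q$ is smooth, with compact support in the open set $O=\{t>0\}\setminus\Omega_n$. Apply Lemma 2 to $\hat S$, with $R=(\mathcal L\hat S)\hat S^{-1}$ and $Z=\supp\chi$, and set
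\be
S_{n+1}=\hat S+\chi\,(S'-\hat S).
\ee
Since $Z$ is compact, (i) holds if $a$ is small enough. The causal future of a compact subset of $O$ is closed, and by the definition of $\Omega_n$ it does not meet $\Omega_n\cup\{t\le0\}$. Hence (iii) holds, and $Q[S_{n+1}]=0$ near $\Omega_n$, in particular near $\Sigma_0$. Near any point of $\Omega_{n+1}$ with $t>0$ we have $\chi=1$. There $S_{n+1}=S'$, and
\be
(\mathcal LS')S'^{-1}=R-Q[\hat S]+P
\ee
is Hermitian. This proves (ii) for $S_{n+1}$.

By (iii), the sequence $(S_n)$ is eventually constant near every event. Its limit is smooth, satisfies (i), and has $Q[\,\cdot\,]=0$ in a neighbourhood of $\{t\ge0\}$. The form (\ref{L}) is preserved by $t\mapsto-t$, $\mathcal L\mapsto-\mathcal L$. We can therefore repeat the induction towards the past, starting from this limit and leaving it unchanged on $\{t\ge0\}$. The result satisfies (i) and $Q[S]=0$ on V. Q.E.D.

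\section{Construction of the counterexample}\label{proof2}

Conjugating the chiral representation by $\mathrm{diag}({\bf 1},\sigma^2)$, we may take $\alpha^k=\mathrm{diag}(\sigma^k,\overline{\sigma^k})$. Here $\sigma^k$ are the Pauli matrices and the bar is complex conjugation. The spin connection is a real combination of the $\alpha^k$ and $\alpha^j\alpha^k$, and the Levi-Civita connection is real. So if we write
\be
S=\begin{pmatrix}u\\ \bar v\end{pmatrix},\qquad u,v\in{\sf C}^{2\times4}\cong{\sf C}^8,
\ee
then (\ref{K=0}) says that $u$ and $v$ solve one and the same complex-linear symmetric hyperbolic system. In tetrad components this system is unchanged by a constant rescaling of the metric. For the Minkowski metric $\eta$ it reads $\partial_tu+\sigma^k\partial_ku=0$, and its solutions will then be called {\it free}.

Call a Lorentzian metric on ${\sf R}^4$ {\it narrow} if all its causal vectors are causal for $\eta$. The slices $t=\mathrm{const}$ are then spacelike Cauchy surfaces. Let
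\be
\mathcal T\equiv\{|t|\le1,\ |x|\le2-t\},\qquad\mathcal T_0\equiv\{t=-1,\ |x|\le3\}
\ee
be a truncated cone and its base. A {\it cell} is a narrow metric that equals $\eta$ outside a compact subset of the interior of $\mathcal T$. For a cell, data on $\mathcal T_0$ determine the solution on $\mathcal T$, continuously in the $C^\infty$ topology.

A pair of constants $(u_0,v_0)$ will be called {\it bad} if there are a cell and a $C^\infty(\mathcal T_0)$ neighbourhood of $(u_0,v_0)$ such that, for all data in this neighbourhood, $S$ is singular somewhere in $\mathcal T$. The set of bad pairs is open. It is invariant under $(u_0,v_0)\mapsto(zu_0,z'v_0)$ for nonzero complex numbers $z,z'$.\\

\noindent{\bf Lemma 3.} {\it Every pair with $u_0\ne0$ and $v_0\ne0$ is bad.}\\

{\it Proof. Step 1: thin cells.} Let $\kappa(s,x)$ be a real symmetric $3\times3$ matrix field with compact support in $\{0<s<1,\ |x|<1\}$. Extend it by $\kappa=0$ for $1\le s\le2$ and by $\kappa(3-s,x)=-\kappa(s,x)$. Solve $\partial_s\vartheta=\kappa\vartheta$ with $\vartheta(0,x)={\bf 1}_3$. Then $\vartheta(3-s,x)=\vartheta(s,x)$, so $\vartheta-{\bf 1}_3$ has compact support in $\{0<s<3,\ |x|<1\}$.

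Choose $0<N\le1$ with $N-1$ compactly supported in the same open set. We take $N$ constant near $\supp(\vartheta-{\bf 1}_3)\cup([1,2]\times\{0\})$, and so small there that $N|\xi|\le|\vartheta\xi|$ for all $\xi\in{\sf R}^3$. For $\delta<1/3$,
\be\label{thin}
g_\delta=N(t/\delta,x)^2\,\dd t^2-|\vartheta(t/\delta,x)\,\dd x|^2
\ee
is then a cell.

Use the tetrad dual to $(N\dd t,\vartheta\,\dd x)$. Let $B_k$ be the boost generator defined by $B_ke_0=e_k$ and $B_ke_j=\delta_{jk}e_0$. Because $\kappa$ is symmetric, the connection matrix along $\partial_t$ is $e_k(N)B_k$. The connection matrix along $e_j$ is $(\delta N)^{-1}\kappa_{jk}B_k$ plus that of the slice. The spin lift of $B_k$ is $\frac12\alpha^k$. In the variable $s=t/\delta$, Eq.~(\ref{K=0}) therefore becomes
\be\label{M}
\partial_su=M_\kappa u+\delta\,\Lambda u,\qquad M_\kappa u\equiv\kappa_{jk}\,\sigma^juB_k-\tfrac12(\tr\kappa)\,u,
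\ee
where $\Lambda$ is a spatial operator as in Lemma 1, independent of $\delta$. Constant data $u_0$ remain constant until $t=0$. By Lemma 1, applied after a cutoff at large $|x|$,
\be\label{limit}
u(\delta s,x)\to G(s,x)u_0\quad\text{in }C^\infty,\qquad\partial_sG=M_\kappa G,\quad G(0,x)={\bf 1}.
\ee

{\it Step 2: one bad pair.} We show that $(u_*,u_*)$ is bad, where
\be
u_*=\begin{pmatrix}1&i&0&0\\0&0&0&0\end{pmatrix}
\ee
and the columns correspond to $e_0,\dots,e_3$. In the associated matrix $S_*$, the block formed by rows 1 and 3 and by the first two columns is invertible, and all other entries vanish. For $S$ near $S_*$, let $\Phi(S)\in{\sf C}^2$ be the Schur complement of this block, applied to the vector $(1,i)^T$. If $\Phi(S)=0$, then $S$ is singular.

Let $\kappa'(x)$ be symmetric, with zero diagonal and with $\kappa'_{12}=x^1$, $\kappa'_{13}=x^2$, $\kappa'_{23}=x^3$. Let $\kappa''=\mathrm{diag}(0,1,0)$. In Step 1 take, for $x$ near 0,
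\be
\kappa(s,x)=\rho(s)\,\kappa'(x)+\frac{\dd\lambda}{\dd s}(s)\,\kappa'' .
\ee
Here $\rho\in C_c^\infty(0,\frac12)$ has integral 1, and $\lambda\in C_c^\infty(\frac12,1)$ equals $s-\frac34$ near $s=\frac34$. Near $(s,x)=(\frac34,0)$ we have $G=\exp(\lambda M_{\kappa''})\exp(M_{\kappa'(x)})$.

For any symmetric $\kappa$ and for $k=2,3$, the second entry of the column $(M_\kappa u_*)e_k$ is $\kappa_{1k}+i\kappa_{2k}$. So for $u=v=Gu_*$ the Schur complement is
\be
\begin{pmatrix}x^1+i\lambda&x^2+ix^3\\x^1-i\lambda&x^2-ix^3\end{pmatrix}+O(\lambda^2+|x|^2).
\ee
To first order, therefore,
\be
\Phi=\big(x^1-x^3+i(x^2+\lambda),\ \ x^1+x^3+i(x^2-\lambda)\big).
\ee
This is a real-linear isomorphism from ${\sf R}^4$ to ${\sf C}^2$. Hence $(s,x)\mapsto\Phi$ is a local diffeomorphism that vanishes at $(\frac34,0)$. On a small closed ball about that point it has degree $\pm1$, so every continuous map that is uniformly close enough to it has a zero in the ball. By (\ref{limit}), this applies to the true solution with data $(u_*,u_*)$ once $\delta$ is small. With $\delta$ fixed, it also applies to all sufficiently close data. So $(u_*,u_*)$ is bad.

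{\it Step 3: invariance.} Let $\kappa_0$ be a constant symmetric matrix. Let $\ell$ be the linear map of ${\sf C}^8$ induced by a constant change of spin frame and tetrad, and put $\Theta=\ell\exp M_{\kappa_0}$. We claim that $(u_0,v_0)$ is bad whenever $(\Theta u_0,\Theta v_0)$ is bad.

In Step 1 take $\kappa=\rho(s)\kappa_0$ for $x$ near 0, and use the coordinates $(s,y)=(t,x)/\delta$. For small $\delta$, the metric $\delta^{-2}g_\delta$ on $\{1<s<2,\ |y|<1\}$ has constant coefficients that do not depend on $\delta$. By (\ref{limit}), the solution with data $(u_0,v_0)$ converges there in $C^\infty$ to a constant pair. In the frame changed by $\ell$, this pair is $(\Theta u_0,\Theta v_0)$.

Place a small fixed copy of $\mathcal T$ around $(s,y)=(\frac32,0)$, with its axes along that frame. Implant in it a rescaled cell that makes $(\Theta u_0,\Theta v_0)$ bad. This only narrows the light cones further, so the resulting metric is again a cell. Causal curves joining points of the small copy stay in the constant-coefficient region. The base of the copy is thus outside the causal future of the modification, and the solution on that base is unchanged. For small $\delta$ it lies in the required neighbourhood. With $\delta$ fixed, the same is true for all data close to $(u_0,v_0)$. This proves the claim.

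The set of bad pairs is thus invariant under the group $\mathcal G$ generated by the maps $\ell$, the maps $\exp M_{\kappa_0}$ and the nonzero scalars.

{\it Step 4: $\mathcal G$ contains ${\sf SL}(8,{\sf C})$.} The group $\mathcal G$ is generated by one-parameter groups. It is enough to show that the real Lie algebra $\mathfrak g$ generated by their generators contains ${\sf sl}(8,{\sf C})$.

The complex covector representation of the Lorentz group is the product of the two Weyl representations. So we may identify ${\sf C}^8$ with ${\sf C}^2\otimes{\sf C}^2\otimes{\sf C}^2$, with Pauli matrices $X_k,Y_k,Z_k$ acting on the three factors, in such a way that
\be
\sigma^ku=X_ku,\qquad-uB_k=\tfrac12(Y_k-Z_k)u .
\ee
Then $\mathfrak g$ contains the boosts $X_k+Y_k-Z_k$, the rotations $i(X_k+Y_k+Z_k)$, and $\kappa_{jk}X_j(Y_k-Z_k)$ for every real symmetric $\kappa$.

Under conjugation by the Lorentz group, the triples $X$ and $Y$ transform by a matrix of ${\sf SO}(3,{\sf C})$, and $Z$ by its complex conjugate. The spaces
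\begin{align*}
\mathfrak w_1&=\{c_{jk}X_jY_k:\ c\ \text{complex, symmetric and traceless}\},\\
\mathfrak w_2&=\{c_{jk}X_jZ_k:\ c\ \text{Hermitian}\}
\end{align*}
are the irreducible real representations of types $(2,0)\oplus(0,2)$ and $(1,1)$. They are inequivalent, having dimensions 10 and 9. The element of $\mathfrak g$ given by $\kappa=\mathrm{diag}(1,-1,0)$ lies in $\mathfrak w_1\oplus\mathfrak w_2$ and has a nonzero component in each. Hence $\mathfrak g$ contains both spaces.

Consider the complex ideal $\mathfrak h=\mathfrak g\cap i\mathfrak g$ of $\mathfrak g$. It contains $\mathfrak w_1$. From
\be
[X_1Y_1-X_2Y_2,\ X_1Y_2+X_2Y_1]=4i(X_3+Y_3)
\ee
and its cyclic permutations, it contains each $X_k+Y_k$. Comparison with the boosts and rotations gives $Z_k\in\mathfrak h$. Bracketing $X_1Z_1$, $X_2Z_2$, $X_3Z_3\in\mathfrak w_2$ once or twice with the $Z_l$ gives every $X_jZ_k$. Then $[X_1Z_1,X_2Z_1]=2iX_3$ and its permutations give the $X_k$, and hence the $Y_k$. Finally,
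\begin{gather*}
[X_1,\,X_1Y_1-X_2Y_2]=-2iX_3Y_2,\qquad[X_1Y_k,X_2Z_l]=2iX_3Y_kZ_l,\\
[X_3Y_1Z_l,X_3Y_2]=2iY_3Z_l .
\end{gather*}
Together with brackets with single Pauli matrices, these give in turn all $X_jY_k$, all $X_jY_kZ_l$ and all $Y_kZ_l$. So $\mathfrak h$ contains the 63 nontrivial Pauli products, which span ${\sf sl}(8,{\sf C})$.

{\it Step 5: conclusion.} If $u_0$ and $v_0$ are nonzero and proportional, rescaling them and applying an element of ${\sf SL}(8,{\sf C})$ brings the pair to $(u_*,u_*)$. The linearly independent pairs form a single orbit of ${\sf SL}(8,{\sf C})$. This orbit is dense, so it meets the nonempty open set of bad pairs. In both cases the pair is bad. Q.E.D.\\

{\it Proof of Theorem 2.} The pairs with $|u_0|=|v_0|=1$ form a compact set. By Lemma 3 there are finitely many cells $c_1,\dots,c_J$ and an integer $l\ge3$ such that each of these pairs is made bad by one of the $c_j$, with a neighbourhood that is open in $C^l(\mathcal T_0)$.

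Choose points $x_n$ in the open unit ball and labels $j_n\in\{1,\dots,J\}$, so that for each $j$ every point of the ball is a cluster point of the $x_n$ with $j_n=j$. Put $t_n=-2^{-n}$ and $p_n=(t_n,x_n)$ for $n\ge1$. On $\mathrm V=\{t<0\}\cong{\sf R}^4$, let $g$ be obtained from $\eta$ by implanting the rescaled cell $c_{j_n}$ in $p_n+\epsilon_n\mathcal T$, for every $n$. The sizes $0<\epsilon_n\le2^{-n-3}$ will be fixed inductively. The cells lie in disjoint time slabs and are locally finite in V, so $g$ is smooth. Its causal curves are causal for $\eta$, so $\{t=-1\}$ is a Cauchy surface. We use the tetrad obtained by orthonormalizing $\partial_1,\partial_2,\partial_3$ and adding the future unit normal. It is the coordinate frame wherever $g=\eta$.

Let $g_n$ be the metric on ${\sf R}^4$ that contains only the first $n$ cells. For a solution $u$ on V, let $u^{(n)}$ be the solution for $g_n$ with the same data at $t=-1$. Let $u_n$ be the free solution on ${\sf R}^4$ that agrees with $u^{(n)}$ after the $n$th slab; for $n=0$ it is $u^{(0)}$ itself. Note that $u=u^{(n)}$ before the $(n+1)$th slab. Write $\|u\|$ for the $C^{l+3}$ norm of the data on $\{t=-1,\ |x|\le6\}$. We need three estimates. In them, $C_n$ denotes constants that may depend on $n$ and on the earlier cells, but not on $\epsilon_n$ or $u$.

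First, the energy estimates and Sobolev's inequality bound $u_{n-1}$ by $C_n\|u\|$ in $C^{l+1}$ on $\{-1\le t\le0,\ |x|\le2\}$. Hence
\be\label{est1}
\big\|u_{n-1}(p_n+\epsilon_n\,\cdot\,)-u_{n-1}(p_n)\big\|_{C^l(\mathcal T_0)}\le C_n\epsilon_n\|u\| .
\ee

Second, consider the free solution $w=u_n-u_{n-1}$ in the coordinates $(s,y)=((t,x)-p_n)/\epsilon_n$. In these coordinates the $n$th cell is the fixed metric $c_{j_n}$, and the incoming data at $s=-1$ are bounded in $C^3$ by $C_n\|u\|$ on $\{|y|\le8\}$. So at $s=1$ the field $w$ is supported in $|y|\le5$, with $C^1$ norm at most $C_n\|u\|$. Its components solve the wave equation, with $\partial_sw=-\sigma^k\partial_kw$. Kirchhoff's formula gives $|w|\le C_n\|u\|/(s-1)$ for $s\ge2$. Since $s\ge2^{-n-1}/\epsilon_n$ when $t\ge t_{n+1}$, we obtain
\be\label{est2}
\sup_{t\ge t_{n+1}}|u_n-u_{n-1}|\le C_n\epsilon_n\|u\| .
\ee

Third, $g_n$ is narrow and equals $\eta$ outside a compact set. The local energy estimate, run backwards, gives a constant $b_n\ge1$, depending only on $g_n$, such that
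\be\label{est3}
\|u^{(n)}(-r,\cdot)\|_{L^2(|x-x_0|<r)}\le b_n\,\|u_n(0,\cdot)\|_{L^2(|x-x_0|<2r)}
\ee
for all $x_0$ and all $0<r\le1$.

We now fix the sizes. Put $a_0=1$. Once $g_{n-1}$ is known, set $a_n=\min\{a_{n-1}/2,\ 1/(nb_{n-1})\}$. Then take $\epsilon_n$ so small that $C_n\epsilon_n\le a_n$ in (\ref{est1}) and (\ref{est2}). This defines $g$, independently of any solution.

Suppose that $S$, with blocks $u$ and $\bar v$, is an everywhere invertible solution on V. By (\ref{est2}), $u_n(0,\cdot)$ converges uniformly to a continuous function $u_\infty$, and
\be
|u_n(0,\cdot)-u_\infty|\le2a_{n+1}\|u\| .
\ee
If $u_\infty$ vanished on a ball $|x-x_0|<2r$ with $r\le1$, the right side of (\ref{est3}) would be $O(b_na_{n+1})$, which tends to zero. For large $n$ the left side is the norm of $u(-r,\cdot)$. Then $u$ would vanish at some events of V, contrary to the invertibility of $S$. So $u_\infty\ne0$ on a dense open set, and the same holds for $v_\infty$.

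Pick $x_*$ in the unit ball at which both are nonzero. After multiplying $u$ and $v$ by positive constants, we may assume $|u_\infty(x_*)|=|v_\infty(x_*)|=1$. Let $c_j$ be a cell that makes this pair bad, and pass to a subsequence with $j_n=j$ and $x_n\to x_*$. For $k<n$, Eq.~(\ref{est2}) gives
\be
|u_{n-1}(p_n)-u_k(p_n)|\le2a_{k+1}\|u\| .
\ee
For fixed $k$ we have $u_k(p_n)\to u_k(0,x_*)$. Letting $k\to\infty$ afterwards, we find $u_{n-1}(p_n)\to u_\infty(x_*)$. The same argument applies to $v$.

On the base of the $n$th cell, $(u,v)=(u_{n-1},v_{n-1})$. By (\ref{est1}), these data, after rescaling, converge in $C^l(\mathcal T_0)$ to $(u_\infty(x_*),v_\infty(x_*))$. For large $n$ in the subsequence, $S$ is therefore singular somewhere in $p_n+\epsilon_n\mathcal T$. This contradiction proves the first assertion.

The second assertion follows because equivalence for the normal equation requires $K=0$ (Sect.~\ref{setting}), whatever the common mass and potential. Q.E.D.

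\end{document}
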